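# Third-order $\epsilon$ expansion for very weak first-order transitions in the cubic anisotropy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the first-order transition of the two-component cubic anisotropy model is made arbitrarily weak, ratios of observables in the coexisting phases become universal. We compute the susceptibility ratio through order $\epsilon^3$ and the correlation length ratio through order $\epsilon^2$, each one order beyond earlier results. We also compute, through order $\epsilon^3$, the ratio of susceptibilities averaged over field components. This is the quantity measured in simulations of the Ashkin–Teller model, and it differs already at leading order from the ratio with which those simulations were compared. Its partial sums at $\epsilon=1$ are $4$, $5.37$, $3.99$ and $3.85$, against a measured $4.0(6)$.

## I. Introduction

Two coupled scalar fields with cubic symmetry form one of the simplest systems in which fluctuations turn a continuous transition into a first-order one. The transition can be tuned to be as weak as one likes, so the model is a benchmark for methods aimed at transitions that ordinary perturbation theory cannot handle.

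The quantities of interest are ratios such as $\chi_+/\chi_-$ and $\xi_+/\xi_-$, which compare the symmetric ($+$) and asymmetric ($-$) phases at coexistence. Rudnick [1] began their study in $4-\epsilon$ dimensions. Arnold and Yaffe [2] obtained $\chi_+/\chi_-$ at next-to-next-to-leading order (NNLO) and $\xi_+^2/\xi_-^2$ at next-to-leading order (NLO), and Arnold and Zhang [3] treated the specific heat. These are still the highest orders quoted in Hasenbusch's recent Monte Carlo study [4]. At $\epsilon=1$ the susceptibility series gives $2.0$, $2.9$, $2.3$, whereas simulation [5] gives about $4$. The disagreement was counted against the $\epsilon$ expansion [6], and was later examined with the functional renormalization group [7].

We extend $\chi_+/\chi_-$ to the next order (N³LO) and $\xi_+^2/\xi_-^2$ to NNLO. We also observe that ref. [2] computes the longitudinal susceptibility, while ref. [5] measures the average of the longitudinal and transverse ones. We therefore compute the averaged ratio to N³LO as well, and the disagreement disappears.

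The tools are established ones. We keep the strategy of ref. [2], which is to run to the tree-level instability line and let the renormalization group (RG) supply the highest-loop logarithms. Scales are separated by the method of regions [8], as has been done for other effective potentials [9], and integrals are reduced by integration by parts [10]. General three-loop potentials are known in four dimensions [11], but we need their $\epsilon$ dependence and so calculate directly.

Section II fixes notation and section III sets up the power counting. Sections IV, V and VI treat the three ratios in turn, and section VII evaluates them. The RG trajectory and the loop integrals are worked out in two appendices.

## II. Notation and conventions

Write $d=4-\epsilon=4-2e$ and $\zeta=\zeta(3)$. The tree-level potential is

$$V=\tfrac12m^2(\phi_1^2+\phi_2^2)+{\cal N}\mu^\epsilon\left[\tfrac{w}{24}(\phi_1^4+\phi_2^4)+\tfrac h4\phi_1^2\phi_2^2\right].$$

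The couplings of ref. [2] are $u=3h$ and $v=w-3h$. Arbitrarily weak transitions correspond to the trajectory that leaves the cubic fixed point, where $w=h$, and reaches the instability line $w=0$ at $h=h_*$. Except where stated, we choose $\mu$ so that $w=0$.

We use minimal subtraction with ${\cal N}=(4\pi)^{d/2}(1-e)/\Gamma(1+e)$, and units with $\mu=1$. With $\int_k={\cal N}\int d^dk/(2\pi)^d$,

$$J(X)\equiv\int_k\frac1{k^2+X}=-\frac{X^{1-e}}e .$$

For the background $(\phi_1,\phi_2)=(\phi,0)$, let $W$ be ${\cal N}\mu^\epsilon$ times the effective potential, and define

$$\Phi=\tfrac12{\cal N}\mu^\epsilon\phi^2,\qquad x=h\Phi,\qquad \rho=\frac{4m^2}{hx},$$

$$L=\ln x,\qquad l=\ln m^2,\qquad q=x^{-e},\qquad p=(m^2)^{-e}.$$

Our ${\cal N}$ differs from that of ref. [2] by a rescaling of $\mu$, which affects neither $h_*$ nor any ratio. At $e=0$, the logarithm $\ln(M^2/\mu^2)$ used there equals $L+1$.

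The symbols $\chi_-$ and $\xi_-$ refer to the longitudinal field $\phi_1$. Error terms $O(\epsilon^k)$ may contain powers of $\ln\epsilon$. Results will involve

$$a=\ln(h/4),\qquad \bar a=\ln(h/2),\qquad C=2\sqrt3\,{\rm Cl}_2(\pi/3)=3.515861,$$

$$C_1=3\sqrt3\,{\rm Ls}_3(2\pi/3)+\tfrac{\sqrt3}{6}\pi^3-C\ln3=-6.056364,$$

where ${\rm Cl}_2$ is Clausen's function and ${\rm Ls}_3(\theta)=-\int_0^\theta dt\,\ln^2(2\sin\frac t2)$.

## III. Leading order and the hierarchy of scales

### A. The coexistence conditions

Set $f=4[W(\phi)-W(0)]/x^2$, and let ${\cal D}=x\partial_x$ at fixed $m^2$. The phases coexist when

$$f={\cal D}f=0. \tag{3.1}$$

At that point the curvatures of the potential are

$$\chi_-^{-1}=2m^2R,\qquad R={\cal D}^2f/\rho,\qquad \chi_+^{-1}\equiv m^2S, \tag{3.2}$$

so $\chi_+/\chi_-=2R/S$. At leading order $f=\rho+L-\frac12$. Hence $\rho=1$, $L=-\frac12$ and $R=S=1$.

### B. Heavy and light modes

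In the asymmetric phase, $\phi_2$ has squared mass of order $x$ and $\phi_1$ has squared mass of order $hx$. Expanding all integrands in the light mass and the external momenta gives the hard part of the effective action, $\frac12Z(\partial\phi)^2+U+\cdots$, with $W_{\rm hard}={\cal N}U$. The remainder consists of soft loops built from this action.

One soft loop contributes $YJ(Y)/d$ to $W$, where $Y=U''/Z$. Relative to the leading potential $h^2\phi^4$, this is $O(\epsilon^2)$.

Since $Y\sim h^2\phi^2$, $U'''\sim h^2\phi$ and $U''''\sim h^2$, two soft loops are of relative order $\epsilon^4$. The four-derivative operator has coefficient $O(h/x)$. It changes the one-loop term by a fraction $hY/x\sim\epsilon^2$, so it too first enters at order $\epsilon^4$. Through N³LO, therefore,

$$W=W_H+W_S,\qquad W_H=W_{\rm hard}-\frac{Y^2}{4e},\qquad W_S=\frac{YJ(Y)}d+\frac{Y^2}{4e}. \tag{3.3}$$

Here $Y$ is needed to NLO in $h$, with its dependence on $e$ retained. Both $W_H$ and $W_S$ are finite.

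## IV. N³LO analysis of $\chi_+/\chi_-$

### A. The 3-loop renormalization group

Let a dot denote $d/d\ln\mu^2$. In our variables the known RG functions [12] are

$$\begin{aligned}
\dot h/h&=-e+w+2h-(\tfrac92h^2+6hw+\tfrac56w^2)\\
&\quad+\tfrac14(91h^3+150h^2w+35hw^2+14w^3)+12\zeta h(h+w)^2,\\
\dot w&=-ew+\tfrac32(w^2+h^2)-(6h^3+\tfrac52h^2w+\tfrac{17}6w^3)\\
&\quad+\tfrac1{16}(153h^4+808h^3w+54h^2w^2+145w^4)+6\zeta(3h^4+4h^3w+w^4),\\
\dot\Phi/\Phi&=e-\tfrac1{12}(w^2+3h^2)+\tfrac1{16}(w^3+3h^2w+4h^3),\\
\dot{(m^2)}/m^2&=\tfrac12(w+h)-\tfrac5{12}(w^2+3h^2)+\tfrac1{16}(w+h)(28w^2-27wh+111h^2).
\end{aligned}\tag{4.1}$$

The bare parameters follow from their independence of $\mu$. At $w=0$,

$$\begin{aligned}
h_0&=h+\tfrac2eh^2+\left(\tfrac{19}{4e^2}-\tfrac9{4e}\right)h^3,\qquad Z_\phi\equiv\Phi_0/\Phi=1-\tfrac{h^2}{8e},\\
w_0&=\tfrac3{2e}h^2+\left(\tfrac3{e^2}-\tfrac3e\right)h^3+\left(\tfrac{63}{8e^3}-\tfrac{89}{8e^2}+\tfrac{51+96\zeta}{16e}\right)h^4,\\
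Z_2&\equiv Z_\phi m_0^2/m^2=1+\tfrac h{2e}+\left(\tfrac1{e^2}-\tfrac3{4e}\right)h^2+\left(\tfrac7{4e^3}-\tfrac{25}{8e^2}+\tfrac{115}{48e}\right)h^3 .
\end{aligned}\tag{4.2}$$

### B. The effective potential: asymmetric phase

Decompose

$$f=F_0(L)+\rho F_1(L)+f_m+f_S,\qquad F_i=\sum_kh^kF_i^{(k)}.$$

The term $f_m$ collects the $m^4$ and $m^6$ parts of $W_H-W(0)$, and $f_S$ comes from $W_S$. Appendix B evaluates the diagrams through three loops, with the results

$$\begin{aligned}
F_0^{(0)}&=\frac1e\left[1-\frac q{1-e/2}\right],\qquad
F_0^{(1)}=\frac2{e^2}\left[1-e-2q+\frac{1-e}{1-2e}q^2\right],\\
F_0^{(2)}&=3L^3-\tfrac{69}4L^2+(\tfrac{99}8+12\zeta)L+{\rm const}\\
&\quad+e\left[-\tfrac92L^4+\tfrac{161}6L^3-(\tfrac{393}{16}+18\zeta)L^2+{\rm linear}\right],\\
F_1^{(0)}&=1,\qquad F_1^{(1)}=(1-q)/2e,\\
F_1^{(2)}&=\tfrac14\left[L^2-4L-6+e(-L^3+3L^2+12L+12)\right],\\
F_1^{(3)}&=-\tfrac18L^3-\tfrac{33}8L^2-\tfrac{281}{48}L-\tfrac{13}{18}+\tfrac72\zeta ,
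\end{aligned}\tag{4.3}$$

$$\begin{aligned}
f_m&=\frac{h^2\rho^2}{16}\Big[L-2l+2+e(l^2-l+\tfrac12-\tfrac12L^2-L)+h(\tfrac13L-l^2-\tfrac{28}9)\Big]+\frac{h^3\rho^3}{192},\\
f_S&=\frac{Y^2}{x^2}\Big[\ln Y-\tfrac12-e(\tfrac12\ln^2Y-\tfrac12\ln Y+\tfrac14)\Big],\\
\frac Y{hx}&=\frac\rho4\left[1+h(\tfrac12L+\tfrac43)\right]+\tfrac32L+1-e(\tfrac34L^2+L)+h(3L^2+\tfrac34L+\tfrac56).
\end{aligned}\tag{4.4}$$

The unspecified constant and linear functions of $L$ will be shown to drop out.

We still need the four-loop term $F_0^{(3)}$. To find it, allow $w=\frac32zh^2$ with $z=O(1)$. Then (4.1) gives

$$\begin{aligned}
\alpha\equiv\dot x/x&=2h+(\tfrac32z-\tfrac{19}4)h^2+(23+12\zeta-9z)h^3,\\
\dot z&=1+ez-4(1+z)h+(\tfrac{51}8+12\zeta+\tfrac{13}2z-\tfrac34z^2)h^2+({\rm const}+5z+18z^2)h^3 .
\end{aligned}$$

The four-loop beta function affects only the constant.

To the order required, $Y$ is RG invariant, so the derivative of $\mu^{-\epsilon}W_S$ along the flow is $-\mu^{-\epsilon}Y^2/4$. The hard part must compensate. At $m=0$ this condition reads

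$$(1-\alpha)\,\partial_LF_0=(\dot h\,\partial_h+\dot z\,\partial_z+2\alpha-e)F_0-Y^2/x^2 . \tag{4.5}$$

Now set $e=0$. For $z\ne0$, $F_0^{(0)}$ gains the tree term $z$, $F_0^{(1)}=2L^2-4L+4$ is unchanged, and $Y/hx$ gains $\frac32z(1-h/6)$. At order $h^2$, eq. (4.5) shows that $F_0^{(2)}$ gains $-\frac34z(L^2+8L+12)$, in agreement with the two-loop potential of ref. [2]. At order $h^3$ it gives

$$\begin{aligned}(\partial_L-\partial_z)F_0^{(3)}={}&\tfrac34z^2+z\left(-3L^2-\tfrac{117}2L+13+24\zeta\right)\\&+15L^3-\tfrac{613}4L^2+(133+120\zeta)L+{\rm const}.\end{aligned}\tag{4.6}$$

The monomials that contribute to $F_0^{(3)}$ are $h^5\Phi^2$, $wh^3\Phi^2$ and $w^2h\Phi^2$, so it is quadratic in $z$. The last of these is a two-loop term. It comes only from the $I_3$ term of (B1) and the subtraction in (3.3), which sum to

$$\frac{hw^2\Phi^2}{12e}\left[(1-e)q-(1-\tfrac{11}3e)q^2\right]\;\to\;\frac{hw^2\Phi^2}{12}\left(L+\tfrac83\right).$$

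The coefficient of $z^2$ is thus $\frac34L+2$. Integrating (4.6) then gives $-L^3-\frac{57}2L^2+(17+24\zeta)L+{\rm const}$ for the coefficient of $z$. A second integration gives, at $z=0$,

$$F_0^{(3)}=\tfrac72L^4-\tfrac{727}{12}L^3+(75+72\zeta)L^2+{\rm linear}. \tag{4.7}$$

### C. The effective potential: symmetric phase

Here $m$ is the only scale. Put $p_0=(m_0^2)^{-e}$ and $t=-(w_0+h_0)p_0/2e$. The zero-momentum two-point function through three loops is

$$\begin{aligned}S=Z_2\Big\{&1+t+(1-e)t^2+(1-e)(1-\tfrac32e)t^3\\&-\tfrac12h_0^2p_0^2E_1\,[1+(1-2e)t]+h^3p^3\left[G-\tfrac1{16}(2-3e)N_0\right]\Big\}.\end{aligned}\tag{4.8}$$

The first line sums iterated tadpoles. The second contains the sunset with its tadpole correction, the double bubble, and the tadpole with a sunset inserted. With the integrals $E_1$, $G$ and $N_0$ of Appendix B,

$$\begin{aligned}S={}&1+h\,\frac{1-p}{2e}+h^2\left[l^2-\tfrac54l+\tfrac12(3-C)\right]\\
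&+eh^2\left[-l^3+\tfrac98l^2-(3-C)l+\tfrac12(6-C-C_1)\right]\\
&+h^3\left[\tfrac74l^3-\tfrac{79}{16}l^2+(\tfrac{203}{16}-\tfrac94C)l-\tfrac{73}6+6\zeta+2C\right].\end{aligned}\tag{4.9}$$

### D. $h_*$ at NNLO

Appendix A integrates (4.1) from the cubic fixed point to $w=0$. With $\Lambda=\ln\frac32$,

$$\begin{aligned}h_*={}&\tfrac{17}{40}e+\left(\tfrac{81}{20}\Lambda-\tfrac{57}{50}\right)e^2+\Big[\tfrac{81}{10}\Lambda^2+\tfrac95{\rm Li}_2(-\tfrac12)+\tfrac{11859}{1000}\Lambda\\
&\qquad-\tfrac{118563313}{23040000}+\left(\tfrac{451923}{80000}-\tfrac{1944}{125}\Lambda\right)\zeta\Big]e^3+O(e^4)\\
={}&0.2125\,\epsilon+0.125533\,\epsilon^2-0.075314\,\epsilon^3+O(\epsilon^4).\end{aligned}\tag{4.10}$$

The first two terms agree with ref. [2].

### E. Results

Solving (3.1) iteratively yields

$$\begin{aligned}\rho&=1+e-\tfrac{21}4h+e^2-\tfrac{51}4eh+h^2\left(\tfrac{47}2+12\zeta+\tfrac54\bar a+\tfrac14a\right)+O(\epsilon^3),\\
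L&=-\tfrac12-\tfrac38e-h+L_2,\qquad l=L+a+\ln\rho,\end{aligned}\tag{4.11}$$

where $L_2=O(\epsilon^2)$. At this point

$$\frac{Y}{hx}=\tfrac12-\tfrac43h,\qquad\frac{{\cal D}Y}{hx}=\tfrac74-\tfrac12e-\tfrac{29}{12}h,\qquad\frac{{\cal D}^2Y}{hx}=\tfrac{13}4-\tfrac94e+\tfrac{29}{24}h. \tag{4.12}$$

By (3.2),

$$R=F_0''/\rho+(F_1-2F_1'+F_1'')+{\cal D}^2f_m/\rho+{\cal D}^2f_S/\rho .$$

Because $F_0''=O(\epsilon)$, we need $\rho$ only to the order shown. The unspecified third-order terms of $F_0$ have no second derivative, so they do not contribute. The unspecified second-order constant enters only through $L_2$. We find

$$R=1-e+\tfrac{11}4h+\tfrac72eh+h^2\left(\tfrac{27}8\bar a-\tfrac12a-\tfrac{133}8\right)+\tfrac12hL_2+R_3,$$

where $R_3$ is the sum of the following contributions.

| source | $e^2h$ | $eh^2$ | $h^3$ |
|---|---|---|---|
| $F_0$ | $\frac{19}2$ | $\frac54\bar a+\frac14a-\frac{255}{16}-24\zeta$ | $-5\bar a-a+\frac{897}8+96\zeta$ |
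| $F_1$ | $-\frac{41}{48}$ | $-\frac9{16}$ | $-\frac{455}{576}+\frac72\zeta$ |
| $f_m$ | $0$ | $\frac14a^2-a+\frac7{16}$ | $-\frac14a^2+\frac{23}8a-\frac7{576}$ |
| $f_S$ | $0$ | $-\frac{27}{16}\bar a^2-\frac{177}{16}\bar a-\frac{75}{16}$ | $\frac{523}{32}\bar a-\frac{337}{64}$ |

Inserting (4.11) in (4.9) gives

$$\begin{aligned}S={}&1+h(\tfrac12a-\tfrac14)+\tfrac14eh(1+a-a^2)+h^2(a^2-\tfrac94a-\tfrac34-\tfrac12C)+\tfrac12hL_2\\
&+e^2h\left(\tfrac1{12}a^3-\tfrac18a^2-\tfrac14a+\tfrac{19}{48}\right)\\
&+eh^2\left[-a^3+\tfrac{21}8a^2+(C-\tfrac12)a-\tfrac{29}{16}-C-\tfrac12C_1\right]\\
&+h^3\left[\tfrac74a^3-\tfrac{121}{16}a^2+(\tfrac{105}{16}-\tfrac94C)a+\tfrac58\bar a-\tfrac{25}{24}+\tfrac{25}8C+12\zeta\right].\end{aligned}$$

The shift $L_2$ cancels in $R/S$. Our main result, with $h=h_*$ from (4.10), is

$$\boxed{\begin{aligned}\frac{\chi_+}{\chi_-}=2\Big\{&1-e+h(3-\tfrac12a)+eh(\tfrac14a^2+\tfrac14a+3)\\
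&+h^2\left(-\tfrac34a^2+\tfrac18a+\tfrac{27}8\bar a-\tfrac{121}8+\tfrac12C\right)\\
&+e^2h\left(-\tfrac1{12}a^3-\tfrac18a^2+\tfrac12a+\tfrac{17}2\right)\\
&+eh^2\Big[\tfrac34a^3-\tfrac9{16}a^2-(\tfrac{73}{16}+C)a-\tfrac{27}{16}\bar a^2-\tfrac{157}{16}\bar a\\
&\qquad\quad-\tfrac{315}{16}-24\zeta+\tfrac12(C+C_1)\Big]\\
&+h^3\Big[-\tfrac78a^3+\tfrac{47}{16}a^2-\tfrac{27}{16}a\bar a+(\tfrac{297}{32}+\tfrac74C)a+\tfrac{185}{16}\bar a\\
&\qquad\quad+\tfrac{20269}{192}+\tfrac{175}2\zeta-\tfrac32C\Big]+O(\epsilon^4)\Big\}.\end{aligned}}\tag{4.13}$$

The first two lines reproduce the NNLO result of ref. [2].

## V. NNLO analysis of $\xi_+^2/\xi_-^2$

Let $\Gamma(k^2)$ be the inverse propagator of $\phi_1$, and write $\xi^2=\chi{\cal Z}$. For the correlation length defined by the pole, ${\cal Z}=\xi^2[\Gamma(0)-\Gamma(-\xi^{-2})]$. For the second-moment length, ${\cal Z}=\Gamma'(0)$. We treat both.

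Averaging over the direction of the external momentum gives

$$\frac{d}{dk^2}\int_{k'}\frac{F(k'^2)}{(k'+k)^2+1}\bigg|_{k=0}=\frac1d\int_{k'}F\left[\frac{2e}{(k'^2+1)^2}-\frac4{(k'^2+1)^3}\right]. \tag{5.1}$$

**Symmetric phase.** The momentum dependence comes from $-\frac12h^2$ times the equal-mass sunset. At unit mass its slope is

$$(2eE_2-4E_3)/d=-\tfrac1{4e}+\tfrac18+\tfrac29C .$$

Its on-shell value in our normalization is $(1-e)^2\left[-\frac3{2e^2}-\frac{17}{4e}-\frac{59}8+O(e)\right]$ [13]. The factor $Z_\phi$ removes the pole, leaving

$${\cal Z}_+^{\rm 2nd}=1-h^2\left(\tfrac14l+\tfrac1{16}+\tfrac19C\right),\qquad{\cal Z}_+^{\rm pole}=1-h^2\left(\tfrac14l-\tfrac{21}{16}+\tfrac12C\right).$$

**Asymmetric phase.** The heavy bubble contributes $\frac16(1-e)h_0x_0X^{-1-e}k^2-hk^4/60x$ to $\Gamma$, where $X=m_0^2+x_0$ and $x_0=h_0\Phi_0$.

The momentum-dependent hard two-loop graphs arise by attaching two legs to the heavy–heavy–light vacuum sunset. There are four placements. Their weights and slopes at $x=1$, in terms of the integrals $P_j$ of Appendix B, are as follows.

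| legs attached to | weight | slope |
|---|---|---|
| the two vertices | $-h^2/2$ | $(2eP_2-4P_3)/d=-\frac1{4e}+\frac58$ |
| a vertex and a heavy line | $4h^2$ | $(2eP_3-4P_4)/d=-\frac1{6e}+\frac14$ |
| the same heavy line | $-4h^2$ | $(2eP_4-4P_5)/d=-\frac1{12e}+\frac1{36}$ |
| different heavy lines | $-2h^2$ | $-\frac{13}{72}$ |

The last graph is finite. Routing half the external momentum through each heavy line gives its slope as $-\frac12\int_1^\infty d\Delta\,(\Delta^{-3}+\Delta^{-4})\ln\Delta$.

The four graphs sum to $h^2q^2(-\frac5{24e}+\frac{15}{16})$. The pole cancels against (4.2), and

$$Z=1+\tfrac16h\,(1-e-eL-m^2/x)+h^2\left(\tfrac1{12}L+\tfrac{13}{48}\right).$$

The soft bubble with two vertices $U'''$ adds

$$\frac{h({\cal D}Y)^2}{x}\int_0^1dt\,\ln\left[1+t(1-t)k^2/Y\right]$$

to $\Gamma(k^2)-\Gamma(0)$. At $k^2=-Y$ the integral equals $\pi/\sqrt3-2$. Using (4.11) and (4.12),

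$${\cal Z}_-=1+\tfrac16h-\tfrac1{12}eh+\tfrac3{16}h^2+h^2\times\begin{cases}\frac{49}{48}&\text{(second moment)},\\[2pt] \frac1{120}+\frac{49}8\left(2-\frac\pi{\sqrt3}\right)&\text{(pole)}.\end{cases}$$

Therefore

$$\boxed{\frac{\xi_+^2}{\xi_-^2}=\frac{\chi_+}{\chi_-}\left[1-\tfrac16h+\tfrac1{12}eh-h^2\left(\tfrac14a+c\right)+O(\epsilon^3)\right]}\tag{5.2}$$

with

$$c^{\rm pole}=\frac{3953}{360}+\frac C2-\frac{49\pi}{8\sqrt3},\qquad c^{\rm 2nd}=\frac{161}{144}+\frac C9 .$$

## VI. N³LO analysis of the averaged susceptibility

Equations (1.7) and (4.1) of ref. [5] define the measured susceptibility as half the trace of the susceptibility matrix. In the symmetric phase this equals $\chi_+$. In the asymmetric phase it is

$$\bar\chi_-=\tfrac12(\chi_-+\chi_T),$$

where $\chi_T$ is the susceptibility of $\phi_2$. Since $\tau\equiv\chi_T/\chi_-=O(\epsilon)$, a third-order result needs $\chi_T$ through two loops.

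The tree term, the hard one-loop graphs and the soft one-loop graphs contribute

$$Z_\phi X+\left[\tfrac12w_0+\frac{2h_0^2}{h_0-w_0}\right]J(X)-\tfrac32hJ(Y)$$

to $\chi_T^{-1}$. The hard two-loop graphs contribute $h^2xq^2$ times

$$\begin{aligned}&-\tfrac12Q+\left[4(Q-I_1)+2J^2\right]-4(Q-I_1-P_2)-4(Q-2I_1+E_1)\\
&\qquad+\left[\tfrac12I_2+J^2-2(I_2-I_1+E_1)\right]=\frac7{e^2}-\frac3e+7+\frac{3\pi^2}4-6C .\end{aligned}$$

In order, these terms are the sunset, the graphs with one quartic and two cubic vertices on the open line, the rainbow, the crossed graph, and the heavy-loop insertions in a light line. Each has been reduced by partial fractions to the integrals of Appendix B.

All poles cancel in the sum, and

$$\begin{aligned}\frac{\chi_T^{-1}}x={}&1+\tfrac14h\rho+h(2L-eL^2)-\frac{3hY}{2x}\ln Y\\&+h^2\left[7L^2+\tfrac12L+7+\tfrac34\pi^2-6C+\tfrac12\rho(L+1)\right].\end{aligned}$$

Dividing $\chi_-^{-1}=\frac12hx\rho R$ by $\chi_T^{-1}$ and using (4.11),

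$$\tau=\frac h2\left\{1-\tfrac74h-\tfrac12eh+h^2\left[\tfrac{43}8\bar a-\tfrac14a-\tfrac{235}{16}+12\zeta-\tfrac34\pi^2+6C\right]\right\}+O(\epsilon^4).$$

The measured ratio is then

$$\boxed{\frac{\chi_+}{\bar\chi_-}=\frac2{1+\tau}\,\frac{\chi_+}{\chi_-}.}\tag{6.1}$$

## VII. Discussion

Substituting (4.10) into (4.13), (5.2) and (6.1) gives

$$\begin{aligned}\frac{\chi_+}{\chi_-}=2\big[&1+\epsilon(-0.1063\ln\epsilon+0.4494)+\epsilon^2(-0.0073\ln^2\epsilon+0.1647\ln\epsilon-0.2859)\\&+\epsilon^3(0.0041\ln^3\epsilon-0.1060\ln^2\epsilon+0.5649\ln\epsilon-0.1431)+O(\epsilon^4)\big],\\[4pt]
\frac{\xi_+^2}{\xi_-^2}=2\big[&1+\epsilon(-0.1063\ln\epsilon+0.4139)+\epsilon^2(-0.0073\ln^2\epsilon+0.1572\ln\epsilon-0.3543)+O(\epsilon^3)\big],\\[4pt]
\frac{\chi_+}{\bar\chi_-}=4\big[&1+\epsilon(-0.1063\ln\epsilon+0.3431)+\epsilon^2(-0.0073\ln^2\epsilon+0.1760\ln\epsilon-0.3456)\\&+\epsilon^3(0.0041\ln^3\epsilon-0.1052\ln^2\epsilon+0.5240\ln\epsilon-0.0345)+O(\epsilon^4)\big].\end{aligned}$$

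For second-moment lengths, $-0.3543$ is replaced by $-0.3489$. The partial sums at $\epsilon=1$ are listed below, with new entries in bold. The last row is the square root of the truncated series for $\xi_+^2/\xi_-^2$.

| | LO | NLO | NNLO | N³LO | Monte Carlo [5] |
|---|---|---|---|---|---|
| $\chi_+/\chi_-$ | 2 | 2.90 | 2.33 | **2.04** | |
| $\chi_+/\bar\chi_-$ | **4** | **5.37** | **3.99** | **3.85** | 4.0(6) |
| $\xi_+/\xi_-$ | 1.41 | 1.68 | **1.46** | | 1.6(2) |

Once the same susceptibility is used on both sides, the expansion and the simulation agree. Hasenbusch [4], whose symmetric-phase susceptibility is summed over components, reports $3.9(1)$. This should be compared with $3.85$ if the ordered-phase estimator includes transverse fluctuations, and with $2\chi_+/\chi_-=4.08$ if it does not.

The successive corrections to $\chi_+/\chi_-$ are $+45\%$, $-29\%$ and $-14\%$ of the leading term, so they are still decreasing at third order. The series is presumably asymptotic, however, and its third-order coefficient results from cancellations among terms of order one. The partial sums carry no error bound, and the small last term in $\chi_+/\bar\chi_-$ should not be read as an error estimate.

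We have treated only two field components. The large-order behavior of these series, a question raised in ref. [2], remains open.

## Appendix A: The trajectory through three loops

Let $r=\frac12(3-w/h)$, which runs from $1$ at the fixed point to $\frac32$ at $w=0$. Let $\vartheta=r(1-r)\,d/dr$. Eliminating $\mu$ from (4.1) gives

$$(1+\pi_1h+\pi_2h^2)\,\vartheta h=-e+(5-2r)h+A_2h^2+A_3h^3,$$

where

$$\begin{aligned}\pi_1&=-8(2-r),&\pi_2&=\tfrac12(375-375r+89r^2)+48\zeta(2-r)^2,\\
A_2&=-30+22r-\tfrac{10}3r^2,&A_3&=\tfrac{617}2-369r+161r^2-28r^3+48\zeta(2-r)^2 .\end{aligned}$$

Write $h=eh_1+e^2h_2+e^3h_3+\cdots$. Then $(\vartheta-5+2r)h_k=\Sigma_k$, with

$$\begin{aligned}\Sigma_1&=-1,\qquad\Sigma_2=A_2h_1^2-\pi_1h_1\vartheta h_1,\\
\Sigma_3&=2A_2h_1h_2+A_3h_1^3-\pi_1\vartheta(h_1h_2)-\pi_2h_1^2\vartheta h_1 .\end{aligned}$$

The homogeneous solution $r^5/(r-1)^3$ diverges at $r=1$. The trajectory leaving the fixed point is therefore the unique regular solution,

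$$h_k(r)=-\frac{r^5}{(r-1)^3}\int_1^rdr'\,\frac{(r'-1)^2}{r'^6}\,\Sigma_k(r').$$

This gives $h_1=(r^2+3r+6)/30$ and

$$\begin{aligned}900(r-1)^3h_2={}&60r^5\ln r-216+540r-378r^2+27r^3+70r^4\\&-\tfrac{556}9r^5+\tfrac{70}3r^6-\tfrac13r^7-\tfrac{38}9r^8 .\end{aligned}$$

For $h_3$, integrating the $\pi_1$ term by parts gives $h_3(\frac32)=4h_1(\frac32)h_2(\frac32)-\frac9{4000}{\cal I}$, where

$$\begin{aligned}{\cal I}&=27000\int_1^{3/2}\!dr\,\frac{(r-1)^2}{r^6}\left[\tfrac43(15-15r+r^2)h_1h_2+A_3h_1^3-\pi_2h_1^2\vartheta h_1\right]\\
&=\int_1^{3/2}\!dr\Big[80\Big(r^2-11r-35-\frac{90}r+\frac{10}{r-1}\Big)\ln r+\sum_{j=0}^{11}(c_j+96\zeta d_j)\,r^{j-6}\Big].\end{aligned}$$

The coefficients are

$$\begin{aligned}c_j={}&92556,\,-185112,\,90909,\,1647,\,-\tfrac{14829}2,\,\tfrac{8668}3,\,\tfrac{27427}6,\,\tfrac{7144}9,\,-\tfrac{9457}6,\,-\tfrac{4616}{27},\,\tfrac{2807}{54},\,\tfrac{1495}{27},\\
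d_j={}&432,\,-864,\,504,\,-72,\,-93,\,72,\,43,\,1,\,-23,\,-2,\,1,\,1 .\end{aligned}$$

Hence

$${\cal I}=-3600\Lambda^2-800\,{\rm Li}_2(-\tfrac12)-\tfrac{6632}3\Lambda+\tfrac{73911793}{51840}+\left(6912\Lambda-\tfrac{150641}{60}\right)\zeta,$$

which yields (4.10). At the other end, $h_3(1)=-\Sigma_3(1)/3=\frac{709}{4374}-\frac{16}{27}\zeta$ agrees with the known fixed point [12].

## Appendix B: Details of the three-loop potential

### 1. Diagrams

The heavy and light squared masses are $X=m_0^2+x_0$ and $y=m_0^2+w_0\Phi_0$. The light–heavy–heavy vertex has squared strength $2h_0x_0$.

Put $s=k^2$ and $\Delta=s+X$. Let $B(s)$ and $b(s)$ be the one-loop bubbles with squared masses $(X,X)$ and $(X,y)$. Define

$$I_j=\int_k\frac B{s^j},\quad N_j=\int_k\frac{B^2}{s^j},\quad P_j=\int_k\frac b{\Delta^j},\quad M_j=\int_k\frac{b^2}{\Delta^j},$$

$$T_j=\int_k\frac1{\Delta^j},\quad E_j=\int_k\frac B{\Delta^j},\quad G=\int_k\frac{B^2}\Delta,\quad Q=\int_k\frac bs .$$

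Let $H$ be the tetrahedron formed from a heavy four-cycle and two light diagonals. Except in (B2), these integrals and $J$ are evaluated at $X=1$, $y=0$. A prime denotes $\partial_y$ taken under the integral sign.

Dropping scaleless integrals,

$$\begin{aligned}W_{\rm hard}={}&m_0^2\Phi_0+\tfrac16w_0\Phi_0^2+XJ(X)/d+\tfrac18w_0J(X)^2\\&-\tfrac12h_0x_0X^{-2e}\left(XI_1-yI_2+y^2I_3/X\right)+W_3 .\end{aligned}\tag{B1}$$

Vertices $w_0$ are not needed in $W_3$. The heavy field is then Gaussian, and expanding $\frac12{\rm tr}\ln(-\partial^2+m^2+\frac12{\cal N}h\phi_1^2)$ generates every graph. Those with two light propagators give

$$W_3=h^2\left[-\tfrac18M_0+xM_1-x^2M_2-\tfrac12x^2H-\tfrac14\int_k\frac{(\frac12J-xB)^2}{(s+y)^2}\right]. \tag{B2}$$

### 2. Integrals

Integration by parts gives the one-loop identities

$$\begin{aligned}s(s+4)\,\partial_sB&=-(es+2)B-2(1-e)J,\\
s\Delta\,\partial_sb&=-(es+1-e)b-(1-e)J,\\
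\Delta\,\partial_Xb&=(1-2e)b+(1-e)J,\\
\Delta^2\,\partial_yb&=(1-2e)(\Delta-2)b-2(1-e)J .\end{aligned}$$

Combining these with $\int_ks\,\partial_sF=-\frac d2\int_kF$ gives

$$\begin{aligned}2(3-2j-2e)I_j&=-(3-j-2e)I_{j-1},\\
4(j-1+e)N_j&=(3-j-3e)N_{j-1}-4(1-e)JI_j,\\
(2-j-2e)P_j&=(3-j-2e)P_{j-1}-(1-e)JT_j,\\
(3-j-4e)M_j&=(3-j-3e)M_{j-1}-2(1-e)JP_j,\\
M_j'&=2(1-2e)(M_{j+1}-2M_{j+2})-4(1-e)JP_{j+2}.\end{aligned}\tag{B3}$$

The starting values are $I_0=J^2$, $P_0=0$ and $T_1=J$, with $jT_{j+1}=(j-2+e)T_j$. In particular,

$$I_1=-\frac{1-e}{e^2(1-2e)},\qquad I_2=-\frac{1-e}{2e^2(1+2e)},\qquad I_3=-\frac{eI_2}{3+2e},\qquad P_2=\frac{1-e}{2e^2}.$$

Let a hat denote division by $(1-e)^2J^3$. The integrals $Q$ and $M_0$ contain a massless bubble and reduce to gamma functions:

$$Q=\frac{I_1}2\,\frac{\Gamma(1-e)\Gamma(1+2e)}{\Gamma(1+e)},$$

$$\hat M_0=-\frac{2(1-4e)}{3(1-2e)(1-3e)(2-3e)}\,\frac{\Gamma(1-e)\Gamma(1+2e)^2\Gamma(1+3e)}{\Gamma(1+e)^2\Gamma(1+4e)} .$$

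We take two equal-mass vacuum integrals from the literature, the basketball [14] and the sunset [15]:

$$N_0/J^3=-2-\tfrac53e-\tfrac12e^2+\tfrac{103}{12}e^3+\left(\tfrac{1141}{24}-\tfrac{112}3\zeta\right)e^4+\cdots,$$

$$E_1=\frac{1-e}{1-2e}\left(-\frac3{2e^2}+C+eC_1+\cdots\right).$$

Of the tetrahedron we need only the standard overall divergence, $H=2\zeta/e+O(1)$. The triangle rule [10], applied to the doubled light line of $H'$, gives

$$(1+e)H'=\tfrac32eH-2\int_k\frac{\partial_Xb\;\partial_yb}\Delta . \tag{B4}$$

The resulting expansion coefficients are listed below.

| | $1$ | $e$ | $e^2$ | $e^3$ |
|---|---|---|---|---|
| $\hat N_1$ | $2/3$ | $10/3$ | $38/3$ | $(130-56\zeta)/3$ |
| $\hat N_2$ | $2/3$ | $-4/3$ | $4$ | $-(20+14\zeta)/3$ |
| $\hat N_3$ | $0$ | $-1/3$ | $8/9$ | $-131/54$ |
| $\hat M_0$ | $-1/3$ | $-5/6$ | $-11/12$ | $55/24-8\zeta/3$ |
| $\hat M_1$ | $2/3$ | $3$ | $31/3$ | $(97-8\zeta)/3$ |
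| $\hat M_2$ | $-1/3$ | $-1/3$ | $0$ | $(4-8\zeta)/3$ |
| $\hat M_3$ | $0$ | $-1/2$ | $1/2$ | $-2\zeta$ |
| $\hat M_4$ | $0$ | $-1/6$ | $-1/6$ | $13/6-2\zeta$ |
| $\hat M_0'$ | $2/3$ | $2$ | $6$ | $18+16\zeta/3$ |
| $\hat M_1'$ | $-2/3$ | $2/3$ | $-8/3$ | $8(1+\zeta)/3$ |
| $\hat M_2'$ | $0$ | $-1$ | $2$ | $4\zeta-12$ |
| $\hat H'$ | $0$ | $0$ | $-2$ | $14-7\zeta$ |

Two checks test the last column, which pole cancellation does not reach.

- The triangle rule on the other light line gives $eH'=\frac32eN_2-2\int_kb\,\partial_X\partial_yb/\Delta$. This yields the same $H'$ as (B4), and it is sensitive to the last quoted term of $N_0$.
- The table gives $M_3+2JP_3+J^2T_3=2\zeta-\frac32$. This equals the convergent integral $\int_0^\infty s\,ds\,\Delta^{-3}(1-\Delta\ln\Delta/s)^2$, as it must.

For the symmetric phase, the identity for $B$ also gives

$$E_2=-\tfrac13(1-2e)E_1,\qquad E_3=-\tfrac19(1-2e)(2+e)E_1-\tfrac13(1-e)^2J^2 .$$

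Next use $1/\Delta=1/s-1/s^2+1/(s^2\Delta)$ and $B(0)=(1-e)/e$ to write

$$E_1=I_1-I_2+B(0)J+K_1,\qquad G=N_1-N_2+B(0)^2J+2B(0)K_1+K_2,$$

where $K_j=\int_k[B-B(0)]^j/(s^2\Delta)$ converges.

At $e=0$ put $s=2\cosh\theta-2$, so that $B-B(0)=2-\theta\coth\frac\theta2$. Expanding in powers of $\exp(-\theta)$ gives $\int_0^\infty\theta\,d\theta/\Delta=C/3$ and $\int_0^\infty\theta^2ds/(s\Delta)=8\zeta/3$. The remaining integrals are elementary, and

$$K_1=C-4+O(e),\qquad K_2=4C-4-8\zeta+O(e).$$

### 3. Assembly

Inserting the table in (B2) and restoring $X$ by dimensional analysis gives

$$W_3=-\frac{(1-e)^2}{e^3}h^2q^3\left({\cal A}\,x^2+{\cal A}_m\,m^2x\right),$$

$${\cal A}=\tfrac34+\tfrac{187}{48}e+(\tfrac{871}{96}+\zeta)e^2+\cdots,\qquad{\cal A}_m=-\tfrac18+\tfrac94e-\tfrac{16}3e^2+(\tfrac{325}{36}-\tfrac72\zeta)e^3+\cdots.$$

The terms $F_0^{(0)}$, $F_0^{(1)}$ and $F_1^{(1)}$ follow directly from (B1) and (4.2). They determine $U''=(\partial_\Phi+2\Phi\partial_\Phi^2)W_{\rm hard}$ to NLO. With $Z=1+\frac16h(1-e)q$, we obtain $Y=m^2(1+hy_m)+hx(y_1+hy_2)$, where

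$$\begin{aligned}2e\,y_1&=3-(3-2e)q,\qquad 2e\,y_m=1-(1-e)(1-\tfrac53e)q,\\
2e^2y_2&=6-6e-(12-\tfrac{27}2e+\tfrac72e^2)q+(6-\tfrac{15}2e+\tfrac{31}6e^2+\tfrac{13}3e^3+\cdots)q^2 .\end{aligned}$$

Each of the two three-loop coefficients is the sum of a column in the following table. Counterterms are included in every row.

| | $e^3F_0^{(2)}$ | $8e^3F_1^{(3)}$ |
|---|---|---|
| tree | $\frac{21}4-\frac{23}3e+(\frac{17}8+4\zeta)e^2$ | $14-25e+\frac{115}6e^2$ |
| 1 loop | $(-\frac{27}2+\frac{35}4e)q$ | $(-27+43e-\frac{35}2e^2)q$ |
| 2 loops | $\left[\frac34+\frac{(12-8e)(1-e)}{1-2e}-\frac{3(1-e)}{2(1+2e)}\right]q^2$ | $(1-e)\left[3+\frac{(9-8e)(1+4e)}{1+2e}+\frac{12e(1+e)}{(1+2e)(3+2e)}\right]q^2$ |
| 3 loops | $-4(1-e)^2{\cal A}q^3$ | $-8(1-e)^2{\cal A}_mq^3$ |
| $-Y^2/4e$ | $-e^2y_1^2$ | $-4e^2(y_1y_m+y_2)$ |

The sums are

$$\begin{aligned}e^3F_0^{(2)}={}&3(1-q)^3+\tfrac{23}{12}e(-4+3q+6q^2-5q^3)\\&+e^2\left[\tfrac{17}8+4\zeta+6q^2-(\tfrac{65}8+4\zeta)q^3\right]+\cdots,\\
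8e^3F_1^{(3)}={}&(q-1)^3+e(-13+6q+27q^2-20q^3)\\
&+e^2\left(\tfrac{115}6-\tfrac{11}2q-\tfrac{280}3q^2+\tfrac{239}3q^3\right)+e^3\left(28\zeta-\tfrac{52}9\right)+\cdots.\end{aligned}$$

On setting $q=\exp(-eL)$, every pole in $F_0^{(2)}$ and $F_1^{(3)}$ cancels. This tests the diagram weights and the subtraction (3.3) against the independently known RG functions (4.1).

In the same way,

$$4e^2F_1^{(2)}=1-3e-2(1-e)q+\frac{(1-e)(1+4e)}{1+2e}\,q^2 .$$

The symmetric-phase free energy is $W(0)=2m_0^2J(m_0^2)/d+\frac14hJ(m^2)^2$. The coefficient of $m^4$ in $W_H-W(0)$ is then

$$\frac1{4e}\left[\frac{2p}{1-e/2}-1-(1-e)q\right]+\frac h{4e^2}\left[-(1-p)^2+\tfrac13e(1-e)q-(\tfrac13e+\tfrac{25}9e^2)q^2\right],$$

and the $m^6$ term is $m^6/12x$. Expanding these expressions in $e$ gives (4.3) and (4.4).

Finally, the $h^3$ coefficient of (4.8), multiplied by $e^3$, is

$$\begin{aligned}&\tfrac74(1-p)^3+\tfrac1{16}e(-50+71p+8p^2-29p^3)+\tfrac1{48}e^2(115-18p-132p^2+35p^3)\\&\qquad+\tfrac94e^2K_1(p^3-p^2)+e^3\left(14\zeta-\tfrac{97}6+K_2-2K_1\right)+\cdots.\end{aligned}$$

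The poles again cancel, $K_1$ and $K_2$ are needed only at $e=0$, and the last line of (4.9) follows.
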